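# Path spaces of tame two-level manifolds: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Weber proved that the path space of a tame two-level manifold and its weak tangent bundle are $C^1$ Hilbert manifolds, provided the inclusion between the two model spaces is compact. We give a short proof in which the charts and their inverses are one-line formulas. The proof does not use compactness, and so also answers a question of theirs.

## 1. Introduction

Let $H_2\subset H_1$ be separable Hilbert spaces, with $H_2$ dense in $H_1$ and $|\cdot|_1\le|\cdot|_2$. Following [FW], a $C^2$ map $\phi:U\to H_1$ on an open set $U\subset H_1$ is **tame** if:

- it restricts to a $C^2$ map $U\cap H_2\to H_2$;
- every point of $U$ has an $H_1$-neighbourhood $U'$ and a constant $C$ such that, for all $p\in U'\cap H_2$ and $v,w\in H_2$,

$$
|d^2\phi(p)(v,w)|_2\le C\big(|v|_1|w|_2+|v|_2|w|_1+|p|_2|v|_1|w|_1\big). \tag{1}
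$$

A **tame two-level manifold** is a manifold $X$ with an atlas of charts $\kappa:V\to H_1$ whose transition maps are tame. The points with coordinates in $H_2$ form the subset $X_2$. Put

$$
W=W^{1,2}(\mathbb R,H_1)\cap L^2(\mathbb R,H_2),\qquad L=L^2(\mathbb R,H_1).
$$

Fix endpoints $x_\pm\in X_2$, as in the definition of the path space in [FW, §4]. Let $\mathcal P$ be the set of paths from $x_-$ to $x_+$ that are of class $W$ in charts. The **weak tangent bundle** $\mathcal E\to\mathcal P$ has as its fibre $\mathcal E_u$ the vector fields along $u$ that are of class $L$ in charts. Sections 3 and 4 spell out these definitions.

**Theorem.** *Let $X$ be a tame two-level manifold. The inclusion $H_2\subset H_1$ need not be compact.*

1. *$\mathcal P$ is a $C^1$ Hilbert manifold modelled on $W$.*
2. *$\mathcal E\to\mathcal P$ is a $C^1$ vector bundle with fibre $L$. In particular, $\mathcal E$ is a $C^1$ Hilbert manifold modelled on $W\times L$. Each fibre $\mathcal E_u$ is the $L^2$ completion of $T_u\mathcal P$.*

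### Previous results

For a compact inclusion this is Theorem A of Frauenfelder and Weber [FW], and theirs is the only proof I know of. They leave the non-compact case open [FW, Remark 1.1(a)].

Their charts interpolate convexly between two coordinate systems at each time. The main difficulty is to invert the interpolation and show that the inverse is tame. Their proof uses:

- a convexity theorem of Polyak and a quantitative inverse function theorem;
- the stability of the semi-Fredholm index, which is where compactness enters;
- an iteration that gives the tame estimate for the inverse;
- the closure of tame maps under composition, and a theory of time-dependent tame maps.

For manifolds with one level, the classical construction uses an exponential map [E]. The alternative of cutting a path into coordinate pieces with matching conditions goes back to Krikorian [K]; see also [GP] and [PT, Appendix A]. We start from that idea.

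### What is new

Written in successive charts, a path jumps at each change of chart. With two levels, the jump vector need not lie in $H_2$, so we cannot remove the jump by subtracting a cut-off multiple of it. However, the jump is the final value of a curve of class $W$: the difference of the two coordinate expressions just before the change. We reflect this curve in time, cut it off, and subtract it.

The correction is *computed from* the path before the change of chart, and it is *applied* after the change. It can therefore be undone by adding it back. This makes every tool in the list above unnecessary.

The only analysis left is Lemma 1, a version of [FW, Theorem B], for which we give a short proof. The splitting into $L^2$ and $L^\infty$ factors there is the one used in [FW]. Reflection is the classical way to extend Sobolev functions.

Sections 2–4 contain the whole proof and use no result of [FW]. The appendix, on which the proof does not depend, checks that our spaces and $C^1$ structures coincide with those defined by the atlas of [FW].

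## 2. Composition with a tame map

An *interval* is a closed subinterval $I$ of $[-\infty,\infty]$ with more than one point. Thus every interval is compact. Put

$$
L(I)=L^2(I,H_1),\qquad W(I)=W^{1,2}(I,H_1)\cap L^2(I,H_2).
$$

Write $\|\cdot\|_2$ for the norm of $L^2(I,H_2)$ and $\|\cdot\|_\infty$ for the norm of $L^\infty(I,H_1)$. The Hilbert norm of $W(I)$ is given by $\|\xi\|_W^2=\|\xi\|_2^2+\|\dot\xi\|_{L(I)}^2$. We use two textbook facts about Sobolev functions of one variable.

**(F1)** Each $\xi\in W(I)$ is a continuous map $I\to H_1$, with value $0$ at infinite endpoints, and $\|\xi\|_\infty\le c_I\|\xi\|_W$. The chain rule holds for the composition of $\xi$ with a $C^1$ map.

**(F2)** If $I$ is cut into finitely many intervals $I_j$, then $L(I)=\bigoplus L(I_j)$. The space $W(I)$ is the closed subspace of $\bigoplus W(I_j)$ consisting of the tuples that agree at the cut points.

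Expressions such as $\phi(\xi)$ and $d\phi(\xi)\eta$ are meant pointwise in time.

**Lemma 1.** *Let $\phi:U\to H_1$ be tame. If $I$ is unbounded, assume $0\in U$ and $\phi(0)=0$. On the open set $\{\xi\in W(I):\xi(I)\subset U\}$:*

*(a) the multiplication operator $d\phi(\xi):L(I)\to L(I)$ is a $C^1$ function of $\xi$ in the operator norm;*

*(b) $\xi\mapsto\phi(\xi)$ is a $C^1$ map into $W(I)$, with derivative $\eta\mapsto d\phi(\xi)\eta$.*

*Proof.* (a) Since $d^2\phi$ is continuous and $\xi(I)$ is compact, $d^2\phi(\xi+h)\to d^2\phi(\xi)$ uniformly on $I$ as $\|h\|_\infty\to0$. By the mean value inequality,

$$
\sup_I\|d\phi(\xi+h)-d\phi(\xi)-d^2\phi(\xi)(h,\cdot)\|_{\mathcal L(H_1)}=o(\|h\|_\infty).
$$

The norm of a multiplication operator on $L(I)$ is at most the supremum of its pointwise norms. So these two statements prove (a).

(b) Fix $\xi_0$ in the domain. By compactness, there is $r>0$ such that the $r$-neighbourhood of $\xi_0(I)$ lies in $U$ and (1) holds on it with a single constant $C$. Put

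$$
Y=L^2(I,H_2)\cap L^\infty(I,H_1),\qquad D=\{y\in Y:\|y-\xi_0\|_\infty<r\},
$$

with $\|\cdot\|_Y=\|\cdot\|_2+\|\cdot\|_\infty$. Let $y,z\in D$, $h=z-y$ and $\eta\in Y$. At almost every time, Taylor's formula in $H_2$ gives

$$
\begin{aligned}
(d\phi(z)-d\phi(y))\eta&=\int_0^1 d^2\phi(y+th)(h,\eta)\,dt,\\
\phi(z)-\phi(y)-d\phi(y)h&=\int_0^1(1-t)\,d^2\phi(y+th)(h,h)\,dt .
\end{aligned}
$$

Apply (1), using $|y+th|_2\le|y|_2+|z|_2$. Each resulting term has exactly one factor $|\cdot|_2$. Estimate that factor in $L^2$ and the others in $L^\infty$. With $M=C(2+\|y\|_2+\|z\|_2)$ we get

$$
\begin{aligned}
\|(d\phi(z)-d\phi(y))\eta\|_2&\le M\|h\|_Y\|\eta\|_Y,\\
\|\phi(z)-\phi(y)-d\phi(y)h\|_2&\le M\|h\|_Y^2 .
\end{aligned}\tag{2}
$$

Since $\xi_0$ is continuous and $H_2$ is dense, $D$ contains a step function $y$ that takes finitely many values in $H_2$ and vanishes near infinite endpoints. For this $y$, clearly $\phi(y)\in L^2(I,H_2)$ and $d\phi(y):Y\to L^2(I,H_2)$ is bounded. By (2), the same holds for every $z\in D$. Now (2), for arbitrary $y,z\in D$, says that $z\mapsto\phi(z)$ is a $C^1$ map $D\to L^2(I,H_2)$ with the stated derivative.

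The inclusion $W(I)\subset Y$ is continuous, so $\xi\mapsto\phi(\xi)\in L^2(I,H_2)$ is $C^1$ near $\xi_0$. By (a), so is

$$
\xi\longmapsto\partial_s\phi(\xi)=d\phi(\xi)\dot\xi\in L(I).
$$

Finally, $\zeta\mapsto(\zeta,\dot\zeta)$ embeds $W(I)$ isometrically as a closed subspace of $L^2(I,H_2)\oplus L(I)$. This proves (b). ∎

## 3. The path space

### Paths and families of paths

Add to the atlas all translates $\kappa+a$ with $a\in H_2$. The atlas remains tame, because the extra term in (1) satisfies $|a|_2|v|_1|w|_1\le|a|_2|v|_1|w|_2$.

A **window** is a pair $(I,\kappa)$ of an interval and a chart $\kappa:V\to H_1$, subject to $\kappa(x_\pm)=0$ whenever $\pm\infty\in I$. A **subdivision** is a sequence of windows $(I_j,\kappa_j)$, $0\le j\le n$, with

$$
I_j=[t_j,t_{j+1}],\qquad -\infty=t_0<t_1<\dots<t_{n+1}=\infty .
$$

We write $V_j$ for the domain of $\kappa_j$, and $\kappa u$ for $\kappa\circ u$.

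The set $\mathcal P$ consists of the continuous maps $u:[-\infty,\infty]\to X$ with $u(\pm\infty)=x_\pm$ such that, for some subdivision,

$$
u(I_j)\subset V_j\quad\text{and}\quad\kappa_ju\in W(I_j)\qquad(0\le j\le n).
$$

Let $(u_\lambda)$ be a family in $\mathcal P$ indexed by an open subset of a Hilbert space. Call it a **$C^1$ family** if one subdivision works for all $\lambda$ and each map $\lambda\mapsto\kappa_ju_\lambda\in W(I_j)$ is $C^1$.

**Lemma 2.** *Let $(u_\lambda)$ be a $C^1$ family and $(I,\kappa)$ any window. The set of $\lambda$ with $u_\lambda(I)\subset V$ is open, and on it $\lambda\mapsto\kappa u_\lambda$ is a $C^1$ map into $W(I)$.*

*Proof.* The set is open because $(\lambda,s)\mapsto u_\lambda(s)$ is continuous and $I$ is compact. On each nondegenerate intersection $I\cap I_j$ we have

$$
\kappa u_\lambda=(\kappa\kappa_j^{-1})(\kappa_ju_\lambda).
$$

The map $\kappa\kappa_j^{-1}$ is tame, and it fixes $0$ if $I\cap I_j$ is unbounded. Apply Lemma 1(b) on each intersection and glue by (F2). ∎

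Applied to a constant family, the lemma shows that a path in $\mathcal P$ is of class $W$ in every window that contains it.

### Proof of part 1 of the Theorem

**Step 1: reflection.** Let $\sigma$ consist of a subdivision and a number $\varepsilon>0$ with $2\varepsilon\le t_{j+1}-t_j$ for all $j$. For $1\le j\le n$ put

$$
J_j=[t_j-\varepsilon,t_j]\subset I_{j-1},\qquad\phi_j=\kappa_j\kappa_{j-1}^{-1}.
$$

For a function $f$ on $J_j$, define $R_jf$ on $I_j$ by

$$
(R_jf)(t_j+s)=\begin{cases}(1-s/\varepsilon)\,f(t_j-s),&0\le s\le\varepsilon,\\0,&s\ge\varepsilon.\end{cases}
$$

The operator $R_j$ is bounded and linear, both $W(J_j)\to W(I_j)$ and $L(J_j)\to L(I_j)$. It satisfies

$$
(R_jf)(t_j)=f(t_j),\qquad R_jf=0\ \text{ on }J_{j+1}\ \text{ if }j<n. \tag{3}
$$

Below, the argument of $R_j$ is always restricted to $J_j$, and terms containing $R_0$ are omitted.

**Step 2: the chart.** Let $\mathcal P_\sigma$ be the set of $u\in\mathcal P$ with $u(I_j)\subset V_j$ for $j\ge0$ and $u(J_j)\subset V_j$ for $j\ge1$. These sets cover $\mathcal P$, since for a given path we may take $\varepsilon$ small. For $u\in\mathcal P_\sigma$ define

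$$
\boxed{\ \Theta(u)=\kappa_ju-R_j(\kappa_ju-\kappa_{j-1}u)\quad\text{on }I_j.\ } \tag{4}
$$

Each piece lies in $W(I_j)$ by Lemma 2. By (3), the piece on $I_{j-1}$ equals $\kappa_{j-1}u$ on $J_j$, and the piece on $I_j$ starts at $\kappa_{j-1}u(t_j)$. So the pieces match, and $\Theta(u)\in W$.

**Step 3: its inverse.** For $\xi\in W$ such that each $\xi(J_j)$ lies in the domain of $\phi_j$, define

$$
\boxed{\ G_j(\xi)=\xi+R_j(\phi_j(\xi)-\xi)\quad\text{on }I_j.\ } \tag{5}
$$

By Lemma 1(b), $G_j$ is a $C^1$ map from an open subset of $W$ to $W(I_j)$. Hence the set $\mathcal O$ of those $\xi$ for which each $G_j(\xi)$ takes values in $\kappa_j(V_j)$ is open in $W$. For $\xi\in\mathcal O$ put

$$
\Psi(\xi)=\kappa_j^{-1}G_j(\xi)\quad\text{on }I_j.
$$

By (3), $G_{j-1}(\xi)=\xi$ on $J_j$, and $G_j(\xi)(t_j)=\phi_j(\xi(t_j))$. So the pieces of $\Psi(\xi)$ match. On $J_j$ this path equals $\kappa_{j-1}^{-1}\xi$, which lies in $V_j$. Thus $\Psi(\xi)\in\mathcal P_\sigma$, and $\Psi$ is a $C^1$ family.

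Suppose that either $\xi=\Theta(u)$ or $u=\Psi(\xi)$. In both cases we have seen that $\xi=\kappa_{j-1}u$ on $J_j$. Therefore

$$
\phi_j(\xi)-\xi=\kappa_ju-\kappa_{j-1}u\quad\text{on }J_j.
$$

So the term subtracted in (4) is the term added in (5). Hence $\Theta:\mathcal P_\sigma\to\mathcal O$ is a bijection with inverse $\Psi$.

**Step 4: transition maps.** Let $(u_\lambda)$ be any $C^1$ family. By Lemma 2, the set $\{\lambda:u_\lambda\in\mathcal P_\sigma\}$ is open, and on it every coordinate expression in (4) is $C^1$ in $\lambda$. Since the $R_j$ are bounded and linear, $\lambda\mapsto\Theta(u_\lambda)\in W$ is $C^1$.

Apply this to the family $\Psi'$ belonging to a second choice $\sigma'$. It shows that $\Theta\circ\Psi'$ has an open domain and is $C^1$. So the maps $\Theta$ form a $C^1$ atlas, and we give $\mathcal P$ the topology that this atlas defines. ∎

Steps 3 and 4 also show that a map into $\mathcal P$ is $C^1$ exactly when it is locally a $C^1$ family. The structure therefore involves no choices. The evaluations $u\mapsto u(s)$ are $C^1$ and separate points, so $\mathcal P$ is Hausdorff if $X$ is.

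## 4. The weak tangent bundle

For $u\in\mathcal P$, let $\mathcal E_u$ be the space of vector fields $w(s)\in T_{u(s)}X$ such that $d\kappa(u)w\in L(I)$ for every window with $u(I)\subset V$. Fields that agree almost everywhere are identified. By Lemma 1(a), it is enough to check the condition on the windows of one subdivision.

### Proof of part 2 of the Theorem

For $u\in\mathcal P_\sigma$, define a linear bijection $\tau_\sigma(u):\mathcal E_u\to L$ by

$$
\tau_\sigma(u)w=d\kappa_j(u)w\quad\text{on }I_j.
$$

No matching at the cut points is needed in $L$. At $u=\Psi(\xi)\in\mathcal P_\sigma\cap\mathcal P_{\sigma'}$, the operator $\tau_{\sigma'}(u)\tau_\sigma(u)^{-1}$ acts on each summand $L(I_j\cap I_k')$ of $L$ as multiplication by

$$
d(\kappa_k'\kappa_j^{-1})\big(G_j(\xi)\big).
$$

By Lemma 1(a), this is a $C^1$ function of $\xi$ in the operator norm. So $\mathcal E\to\mathcal P$ is a $C^1$ vector bundle, with charts onto the open sets $\mathcal O\times L\subset W\times L$.

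It remains to identify the fibres. A tangent vector to $\mathcal P$ at $u$ gives a vector field along $u$, by differentiating the evaluations. By (5), the vector $d\Psi(\xi)\eta$ gives the field whose image under $\tau_\sigma(u)$ is $(1+N)\eta$, where

$$
N\eta=R_j\big(d\phi_j(\xi)\eta-\eta\big)\quad\text{on }I_j.
$$

The operator $N$ is bounded on $L$. The function $N\eta$ depends only on the restriction of $\eta$ to $\bigcup J_j$, and it vanishes almost everywhere on that set. Hence $N^2=0$, and $1+N$ is an automorphism of $L$. Since $W$ is dense in $L$, the space $T_u\mathcal P$ injects into $\mathcal E_u$ with dense image. So $\mathcal E_u$ is its $L^2$ completion. ∎

This completes the proof of the Theorem.

## Appendix. Agreement with the atlas of Frauenfelder and Weber

The introduction of [FW] describes $\mathcal P$ and $\mathcal E$ as we do. Their §4 defines these spaces formally through a particular family of parametrizations. We check that this gives the same objects, again without compactness. As in [FW], we use the maximal tame atlas of $X$.

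### Their parametrizations

In our notation, the construction has the following data.

1. A *basic path* $x$, that is, a $C^2$ path in $X_2$ equal to $x_\pm$ near $\pm\infty$.
2. Times $t_j$ and charts $\kappa_j$ with $x(I_j)\subset V_j$, and with $x(t_j)\ne x(t_{j+1})$ for $1\le j<n$. The map $\gamma_j=\kappa_{j-1}\kappa_j^{-1}$ has derivative $1$ at $c_j=\kappa_jx(t_j)$.
3. Open $H_1$-balls $B_j$ about $c_j$. The sets $\gamma_j(B_j)$ are convex, and $B_j$ and $\gamma_{j+1}(B_{j+1})$ have disjoint closures. For some constant $c$ and all $p\in B_j$,
$$
|d\gamma_j(p)v-v|_1\le\tfrac12|v|_1,\qquad
|d\gamma_j(p)v-v|_2\le\tfrac12|v|_2+c(1+|p|_2)|v|_1, \tag{6}
$$
where $p,v\in H_2$ in the second inequality.
4. Intervals $Q_j=[t_j^-,t_j]\subset(t_{j-1},t_j]$, and smooth cutoffs $\beta_j$ rising from $0$ to $1$ on $Q_j$.
5. A radius $\rho>0$ with the following property. For $|v|_1<\rho$, we have $\kappa_jx+v\in\kappa_j(V_j)$ on $I_j$, while $\kappa_jx+v\in B_j$ and $\kappa_{j-1}x+v\in\gamma_j(B_j)$ on $Q_j$.

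With $x$ and $\beta_j$ evaluated at $s$, put

$$
f_s(v)=\begin{cases}
\kappa_{j-1}^{-1}\big((1-\beta_j)(\kappa_{j-1}x+v)+\beta_j\gamma_j(\kappa_jx+v)\big),&s\in Q_j,\\[2pt]
\kappa_j^{-1}(\kappa_jx+v),&s\in I_j\setminus\bigcup_kQ_k .
\end{cases}
$$

The formulas match at the ends of each $Q_j$. The parametrization is

$$
F_x(\xi)(s)=f_s(\xi(s)),\qquad \xi\in W,\quad\|\xi\|_\infty<\rho .
$$

In [FW], the path space is the union of the images of the maps $F_x$. The weak tangent bundle is glued from trivial bundles with fibre $L$, using the pointwise derivatives of the transition maps. By the chain rule, the following proposition identifies both spaces, with their $C^1$ structures, with ours.

**Proposition.** *Each $F_x$ is a $C^1$ diffeomorphism onto an open subset of $\mathcal P$, and $\eta\mapsto df(\xi)\eta$ is a $C^1$ trivialization of $\mathcal E$ over that subset. These subsets cover $\mathcal P$.*

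*Proof.* **Compatibility.** This part uses only that $x\in\mathcal P$, and not that $x$ is basic.

Cut the line at the points $t_j^-$ and $t_j$, or at $0$ if $n=0$. Translate the charts on the two unbounded pieces so that they vanish at $x_\pm$. Lemmas 1 and 2 then show that $F_x$ is a $C^1$ family.

In these coordinates, $df_s(v)$ is the identity off the $Q_j$. On $Q_j$ it equals $1+\beta_j(d\gamma_j(\kappa_jx+v)-1)$, which by (6) is within $\frac12$ of the identity in $\mathcal L(H_1)$. Hence each $f_s$ is injective, and so is $F_x$. Moreover, $df(\xi):L\to\mathcal E_{F_x(\xi)}$ is an isomorphism, and it is $C^1$ in $\xi$ by Lemma 1(a).

By the inverse function theorem, it remains to show that the injective map $dF_x(\xi)$ is onto. By Lemma 2, a tangent vector $w$ at $F_x(\xi)$ is a vector field of class $W$ in every window. Put $\eta(s)=df_s(\xi(s))^{-1}w(s)$. By (F2), it suffices to prove that $\eta$ is of class $W$ on each $Q_j$.

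Let $K$ be multiplication by $\beta_j(d\gamma_j(p)-1)$, where $p=\kappa_jx+\xi\in W(Q_j)$. The functions $|p|_2$ and $|\dot p|_1$ are square integrable. So (6) and the product rule give a constant $A$ with

$$
\|K\zeta\|_\infty\le\tfrac12\|\zeta\|_\infty,\qquad
\|K\zeta\|_W\le\tfrac12\|\zeta\|_W+A\|\zeta\|_\infty .
$$

Thus $K$ has norm at most $\frac34$ for the equivalent norm $\|\zeta\|_W+4A\|\zeta\|_\infty$ on $W(Q_j)$. Hence $1+K$ is invertible on $W(Q_j)$, as required.

**Covering.** Let $u\in\mathcal P$. We first choose data 2–5 with $u$ in place of $x$.

Since $u(s)\in X_2$ for almost every $s$, there is a subdivision for $u$ with all $u(t_j)\in X_2$. Absorb each bounded piece on which $u$ is constant into its predecessor. If a remaining bounded piece has equal end values, cut it at a time where $u$ takes a different value in $X_2$.

Next, for $j=1,\dots,n$ in turn, replace $\kappa_j$ by $d\gamma_j(c_j)\circ\kappa_j$. The linear map $d\gamma_j(c_j)$ is an automorphism of both $H_1$ and $H_2$, so it preserves tameness. This gives item 2.

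All sufficiently small balls satisfy item 3. The disjointness condition and the first inequality in (6) follow from continuity. For the second inequality, integrate (1) along the segment from $c_j$ to $p$. On a small ball of radius $\delta$ this gives

$$
|d\gamma_j(p)v-v|_2\le C\big(\delta|v|_2+(1+\delta)(|p|_2+|c_j|_2)|v|_1\big).
$$

Convexity is Polyak's theorem [P]: a map between Hilbert spaces whose derivative is Lipschitz near a point, and surjective at that point, maps all sufficiently small balls about the point onto convex sets.

By continuity and compactness, we can now choose $Q_j$, $\beta_j$ and $\rho$ so that item 5 holds for $u$ with radius $2\rho$. It then holds with radius $\rho$ for all $x\in\mathcal P$ near $u$.

By Lemmas 1 and 2, the map $(x,\xi)\mapsto F_x(\xi)$ is $C^1$ near $(u,0)$. We have $F_u(0)=u$, and $dF_u(0)$ is invertible by the first part. By the implicit function theorem, $u$ lies in the image of $F_x$ for all $x$ near $u$. So it suffices to approximate $u$ by basic paths $x$ with $x(t_j)=u(t_j)$ for all $j$.

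On $I_j$, write $\kappa_ju=a_j+\zeta_j$. Here $a_j$ is a smooth curve in $H_2$ that is constant near each end and has the same end values as $\kappa_ju$. Then $\zeta_j$ vanishes at both ends, so it is a limit in $W(I_j)$ of smooth $H_2$-valued curves with compact support in $(t_j,t_{j+1})$. To see this, extend $\zeta_j$ by zero, move its support inward by an affine change of time close to the identity, cut off at infinity, and mollify.

Replace each $\zeta_j$ by such an approximation. The resulting paths are constant and equal to $u(t_j)$ near each $t_j$, so they are basic. They converge to $u$ in $\mathcal P$ by formula (4) and Lemma 1(b). ∎
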